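# Optimal search is always on the brink of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryshnikov and Zharnitsky showed that the optimal one-sided search for an exponentially distributed object starts on the separatrix, the boundary of the set of monotone orbits of the variational recursion. We prove this for every continuous positive density with finite mean. The result covers the one-sided problem, the Bellman–Beck problem on the line without symmetry, and any number of rays. For von Mises tails we also construct a smooth invariant manifold carrying the optimal cyclic plans, and on the half-line and the symmetric line we classify all orbits near infinity.

## 1. Previous results and what is new

The turning points of an optimal search plan satisfy a recursion. The difficulty is to decide which of its solutions are optimal.

- Beck and Beck [2, 3] analysed the normal distribution on the line and proved that its optimal plan is unique up to reflection.
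- Baryshnikov and Zharnitsky [1] viewed the recursion as an area-preserving map. For the half-line with tail $e^{-x}$, they showed that the optimum starts on the separatrix; one step of their argument uses a computer simulation. They also solved the Pareto case and constructed an invariant curve for the tail $e^{-x^2}$.
- Aupy et al. [4] met the half-line recursion in scheduling, and chose its first term by numerical search.
- Heinonen [6] found the leading asymptotics of optimal turning points on the symmetric line, for monotone, regular hazard rates. Those results describe the optimal sequence itself, not the neighbouring orbits.

I know of no separatrix theorem for a general class of distributions. The conclusion of [1] leaves four problems open: other rapidly decaying tails, bounded support, search on rays, and "separatrix slow-down". This paper addresses all four.

- **Theorem 1** proves the separatrix property with no decay assumption beyond a finite mean. It needs no symmetry and no smoothness beyond a continuous density, and it allows any number of rays, visited in any order.
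- **Theorem 2** constructs the higher-dimensional invariant manifold expected in [1], for cyclic search on identical rays.
- **Theorem 3** gives the full phase portrait near the end of the support, for light, power-law and bounded tails.
- **Theorem 4** proves slow-down almost everywhere, with no regularity assumption on the tail.

The proofs are self-contained and use no numerics. That minimizers tend to be unstable is a classical theme [5, 7]. We also use the min–max exchange of Aubry–Mather theory, Lyapunov–Perron weighted norms, and Hopf's wandering-set argument.

## 2. Setting and results

There are $m$ rays joined at the origin. The object has density $p_j$ on ray $j$, and $f_j(x)=\int_x^\infty p_j$. We always assume:

**(H)** The distance to the object has finite mean. Each $p_j$ is continuous on $(0,\infty)$ and is positive exactly on an interval $(0,b_j)$. The $b_j$ are all infinite or all finite.

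Put $\sigma=0$ for the *gatherer* of [1], who recognizes the object only on returning to the origin. Put $\sigma=1$ for the Bellman–Beck *searcher*, who stops on reaching it. We assume $d:=m-\sigma\ge1$. Thus $d=1$ means either the gatherer on a half-line or the searcher on a line.

Excursion $k$ goes to distance $x_k>0$ along ray $r_k$. The *itinerary* $r$ visits every ray infinitely often, and $r_{k+1}\ne r_k$ if $\sigma=1$. Let $n_j$ be the first visit to ray $j$, and let $k^+$ be the first visit to ray $r_k$ after $k$.

Given initial masses $s\in(0,\infty)^m$, define $F_n$ as a sum over the rays. Ray $j$ contributes $f_j(x_k)$, where $k\le n$ is its latest visit, or $s_j$ if $n<n_j$. Put
$$G_k=F_{k-1+\sigma},\qquad C(x)=\sum_{k\ge1}x_kG_k .$$
Call $x$ *complete* if $G_k\to0$, and *monotone* if $x_{k^+}>x_k>0$ for all $k$. A *minimizer* for $(r,s)$ is a complete positive sequence whose cost $C$ is finite and least possible.

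For $s_j=f_j(0)$, the expected distance travelled is at most $2C$ plus $\sigma$ times the mean distance to the object. Equality holds for monotone $x$. A useless excursion can always be shortened. Hence **every optimal plan that never exhausts a ray is a monotone minimizer**. The same holds for each of its tails, with $s$ the remaining masses. The proviso about exhausting a ray is vacuous for unbounded supports, and automatic when $d=1$ (see Section 3).

The equation $\partial C/\partial x_k=0$ is the *variational recursion*
$$G_k=p_{r_k}(x_k)\sum_{i=k+1-\sigma}^{k^+-\sigma}x_i. \tag{1}$$
It determines $x_{k^+-\sigma}$ from earlier terms. Exactly $d$ terms remain free, namely those with index $n_j-\sigma\ge1$. Denote them by $t$.

The *orbit* of the datum $(s,t)$ is computed term by term. It stops at the first term outside $(0,b_{r_k})$, if there is one. Let $M$ be the set of data whose computed terms are monotone. In particular, overshooting a finite endpoint does not count as a failure of monotonicity. As in [1], the *separatrix* is $\partial M$.

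**Theorem 1.** *Let $x^*$ be a monotone minimizer with datum $(s^*,t^*)$. Then $(s^*,t^*)\in\partial M$. More precisely, for every $0<\delta<\inf_k x_k^*$ there are data $(s^N,t^N)\to(s^*,t^*)$ whose orbits fall back to the value $\delta$. Moreover:*

*(a) If no other minimizer for $(r,s^*)$ has $t$ near $t^*$, one can take $s^N=s^*$.*

*(b) If $d=1$, one can always take $s^N\le s^*$.*

Part (b) keeps the data inside the phase space $\{s\le1\}$ of [1]. The case $m=1$, $f=e^{-x}$ is therefore the separatrix theorem of that paper. Section 3 shows that the hypothesis in (a) cannot be dropped.

For the remaining theorems, the rays are identical and are visited cyclically. Cyclic order is no restriction when $d=1$; we do not claim it is optimal when $d>1$. Write $p,f,b$, normalized by $f(0)=1$. The initial masses now come from a *past* $a=(x_{1-d},\dots,x_0)$, and (1) becomes
$$\sum_{i=1}^d f(x_{k-i})+\sigma f(x_k)=p(x_k)\Big(\sigma x_k+\sum_{i=1}^d x_{k+i}\Big). \tag{2}$$
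This defines a map $R$ on $2d$-tuples of consecutive terms.

The classical von Mises condition is:

**(VM)** $p$ is $C^1$ on some interval ending at $b$, and $(f/p)'(x)\to\gamma$ as $x\uparrow b$.

Exponential, normal, gamma, Weibull and lognormal laws have $\gamma=0$. The tail $x^{-\alpha}$ has $\gamma=1/\alpha$, and the tail $(1-x)^\beta$ has $\gamma=-1/\beta$. Put
$$\kappa=\max(\gamma,0),\qquad \mu=1+\min(\gamma,0),\qquad u_k=-\log f(x_k).$$
Call an infinite orbit *slow* if $\limsup u_k^{1/k}\le1/\mu$.

**Theorem 2.** *Assume (VM) with $-1<\gamma<1/d$. There is $\xi\in(0,b)$ such that every past $a\in(\xi,b)^d$ has a unique cheapest complete continuation with all terms at least $\xi$. This continuation is the unique slow orbit in $(\xi,b)$ with past $a$, and each of its terms $x_k(a)$ is $C^1$ in $a$. Consequently*
$$\mathcal S=\{(a,x_1(a),\dots,x_d(a)):a\in(\xi,b)^d\}$$
*is a $d$-dimensional $C^1$ manifold with $R\mathcal S\subset\mathcal S$. Every minimizer eventually lies on $\mathcal S$.*

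**Theorem 3.** *Let $d=1$, assume (VM) with $-1<\gamma<1$, and write $\mathcal S$ as the graph of a function $T$. Then $T(x)>x$. For $\xi<x_0<x_1<b$:*

*(i) If $x_1<T(x_0)$, the orbit falls to a value at most $\xi$.*

*(ii) If $x_1=T(x_0)$, the orbit increases to $b$ and $u_{k+1}/u_k\to1/\mu$.*

*(iii) If $x_1>T(x_0)$, the orbit is increasing. If $b<\infty$, it reaches or overshoots $b$ in finitely many steps. If $b=\infty$, then $u_{k+1}/u_k\to1/\gamma$, where $1/0=\infty$.*

*When $b=\infty$, the cost of the orbit is nondecreasing in $x_1\ge T(x_0)$.*

The range of $\gamma$ in Theorem 3 is sharp up to its endpoints. For $\gamma>1$ the mean is infinite. For $\gamma<-1$ the density tends to infinity at $b$, so no solution of (2) can converge to $b$ from below. For the rate in (ii) alone, [6] has finer results under its own hypotheses.

**Theorem 4.** *Let $d=1$ and assume only (H). Let $\mathcal E$ be the set of $(x_0,x_1)\in(0,b)^2$ whose orbit is infinite and increases strictly to $b$.*

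*If $b<\infty$, then $\mathcal E$ has measure zero.*

*If $b=\infty$, let $T(x)$ be the first term of any minimizer with past $x$. Then $x_{k+1}/T(x_k)\to\infty$ for almost every point of $\mathcal E$.*

## 3. Proof of Theorem 1

From the definitions,
$$G_1\ge\min_j s_j,\qquad G_k\ge f_{r_{k-1}}(x_{k-1})\quad(k\ge2). \tag{3}$$

**Lemma.** *Every minimizer satisfies (1), has $x_k<b_{r_k}$ for all $k$, and has $\inf_k x_k>0$.*

*Proof.* Changing one term preserves completeness, so (1) holds. At a first index with $x_k\ge b_{r_k}$, the right side of (1) would vanish, while the left side is positive by (3). Finally, completeness and (3) give $f_{r_k}(x_k)\to0$, so the terms are bounded away from zero. ∎

When $d=1$, an optimal plan that exhausted a ray would finish within one more excursion. Padding it with excursions of zero cost would give a minimizer contradicting the lemma. This justifies the remark in Section 2.

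To prove the theorem, we force the plan to return to $\delta$ at a late time. We show that the best such plan is close to $x^*$ and solves the recursion until it first returns.

**Step 1: a penalty.** Let $V=C(x^*)$ and
$$\tau_j(x)=\sum_{i=1}^{n_j-\sigma}x_i,\qquad \tau^*=\tau(x^*).$$
For fixed $s$, the vector $\tau$ determines an orbit, because $\tau_j$ gives the free term $x_{n_j-\sigma}$ from the preceding terms. Each term depends continuously on $\tau$ near $\tau^*$.

Hence $x^*$ is the only minimizer with $|\tau-\tau^*|\le\rho$, where we take $\rho=0$ in general and a small $\rho>0$ in case (a). Define the $C^1$ function
$$P(\tau)=\tfrac12\big(|\tau-\tau^*|-\rho\big)_+^2 .$$

**Step 2: a finite problem.** For $N>\max_j n_j$, with masses $s^*$, put
$$J_N(x)=\sum_{k=1}^N x_kG_k-\sigma\delta f_{r_N}(\delta).$$
We minimize $J_N+P(\tau)$ subject to
$$\delta\le x_k\le b_{r_k}\quad(k<N),\qquad x_N=\delta .$$

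The last contribution to $J_N$ is $\delta\,(G_N-\sigma f_{r_N}(x_N))$. The bracket is nonnegative and does not depend on $x_N$. Since $\delta<x_N^*$, the competitor $(x_1^*,\dots,x_{N-1}^*,\delta)$ has value at most $V$.

Any competitor with value at most $V$ satisfies $x_kG_k\le V$ for $k<N$. For unbounded supports, (3) and induction bound each $x_k$ independently of $N$. For bounded supports this is immediate. So the minimum is attained at some $x^N$, and every subsequence of $(x^N)$ has a further subsequence converging coordinatewise.

**Step 3: convergence.** Let $\bar x$ be such a limit. Fatou's lemma gives
$$C(\bar x)+P(\tau(\bar x))\le V.$$
Since $\bar x_k\ge\delta$, we get $\sum_k G_k(\bar x)\le V/\delta$. Thus $\bar x$ is complete, and so $C(\bar x)\ge V$.

It follows that $\bar x$ is a minimizer with zero penalty. By Step 1, $\bar x=x^*$. Therefore $x^N\to x^*$ coordinatewise.

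**Step 4: the finite minimizers are orbits.** Set
$$s^N=s^*+\nabla P(\tau(x^N)).$$
Then $s^N\to s^*$, and in case (a) we have $s^N=s^*$ for large $N$. Take $N$ large enough that $s^N$ is positive.

The mass $s_j$ occurs in $G_k$ exactly when $x_k$ occurs in $\tau_j$. Hence, for $k<N$, the partial derivative of $J_N+P(\tau)$ at $x^N$ is
$$G_k^{N}-p_{r_k}(x_k^N)\sum_{i=k+1-\sigma}^{\min(N,\,k^+-\sigma)}x_i^N, \tag{4}$$
where $G_k^N$ is computed from $x^N$ with masses $s^N$.

No coordinate equals $b_{r_k}$. At the first such coordinate, (4) would be positive by (3), and decreasing that coordinate would lower the value.

Let $n=n(N)\le N$ be the first index with $x_n^N=\delta$. By Step 3, $n\to\infty$. Expression (4) vanishes for all $k<n$. In particular, (1) holds with masses $s^N$ whenever $k^+-\sigma\le n$. These are exactly the equations that determine the first $n$ terms of an orbit.

So $x_1^N,\dots,x_n^N$ begin the orbit of a datum $(s^N,t^N)$, and these data converge to $(s^*,t^*)$. For large $N$, ray $r_n$ was visited before step $n$, to a distance greater than $\delta$. Hence $(s^N,t^N)\notin M$. Since $(s^*,t^*)\in M$, this proves the main assertion and (a).

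**Step 5: part (b).** Let $d=1$ and $\rho=0$. The penalty is $\frac12(x_1-x_1^*)^2$, so it suffices to show $x_1^N\le x_1^*$.

For $k\le N$ put $y_k=\min(x_k^N,x_k^*)$ and $z_k=\max(x_k^N,x_k^*)$. For $k>N$ put $z_k=x_k^*$. Note that $y_N=\delta$ and $z_N=x_N^*$.

Every summand of the cost either involves one variable or has the form $x_kf_j(x_{k-1})$, with $f_j$ nonincreasing. The rearrangement inequality therefore gives
$$J_N(y)+C(z)\le J_N(x^N)+C(x^*).$$
Since $C(z)\ge C(x^*)$, we get $J_N(y)\le J_N(x^N)$. If $x_1^N>x_1^*$, then $y$ also has a strictly smaller penalty than $x^N$, a contradiction. ∎

**Example: isolation is needed in (a).** Take $m=1$, $\sigma=0$, $s=1$ and
$$f(x)=(1-x/2)^2\quad(x\le1),\qquad f(x)=\frac1{4x^2}\quad(x\ge1).$$
The density is continuous and positive.

For $x_1=t\le1$, the orbit has $x_2=2/(2-t)$ and then doubles at each step. Its cost is $2$. For $t>1$, we have $x_2/x_1=2t^2>2$, and later ratios follow $q\mapsto q^2/2$. Thus every orbit with $s=1$ is monotone.

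The orbits with $t\le1$ are optimal. Indeed, $W=2\sqrt f$ satisfies $yf(x)+W(y)\ge W(x)$. For $y\ge1$ this is the AM–GM inequality. For $0\le y\le1$ the left side is affine in $y$, and the inequality holds at both endpoints. Summing along any complete sequence gives $C\ge W(0)=2$.

Here the segment $0<t\le1$ of initial conditions lies along the separatrix.

## 4. Proof of Theorem 2

### Coordinates and the key inequality

Write $x=g(u)$, where $u=-\log f(x)$. Then $g'=f/p$, and (VM) says $g''/g'\to\gamma$.

If $b=\infty$, l'Hôpital's rule gives $g'/g\to\gamma$, so $\gamma\ge0$. If $b<\infty$, then $g'$ is integrable and its logarithmic derivative is eventually bounded. In that case $\gamma\le0$ and $g'\to0$. In both cases,
$$\frac{g'}g\to\kappa,\qquad \log g'(u)=\gamma u+o(u),\qquad \log\frac{g(u)}{g'(u)}=(1-\mu)u+o(u). \tag{5}$$

With $v=u_k$ and $w_i=u_{k+i}$, equation (2) reads
$$-\log\sum_{i=1}^d e^{-u_{k-i}}=B(v,w):=v+\log g'(v)-\log D, \tag{6}$$
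where
$$D=\sum_{i=1}^d g(w_i)+\sigma\big(g(v)-g'(v)\big).$$
The partial derivatives of the left side of (6) are positive and sum to $1$.

Put $c_i=-\partial B/\partial w_i=g'(w_i)/D$, $c=\sum_i c_i$ and $\omega=\sum_i g(w_i)/D$. For large arguments, $c_i>0$ and $0<\omega\le1$. Also $(g'-g'')/(g-g')\to\kappa$. Hence, uniformly as $\min(v,w_1,\dots,w_d)\to\infty$,
$$c=\omega\kappa+o(1),\qquad B_v=1+\gamma-(1-\omega)\kappa+o(1)=\mu+c+o(1).$$

Call $\lambda>1/\mu$ *admissible* if
$$\kappa(\lambda^d-1)<\mu-1/\lambda .$$
If $\kappa=0$, every $\lambda>1/\mu$ is admissible. If $0<\kappa<1/d$, then $\mu=1$ and every $\lambda$ slightly above $1$ is admissible. For $d=1$, the admissible values are exactly $1/\mu<\lambda<1/\kappa$.

Fix an admissible $\lambda$. For large arguments, $B_v$ is bounded and $B_v-\lambda^dc-1/\lambda$ has a positive lower bound. So there are $U>0$ and $\theta\in(0,1)$ such that
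$$1/\lambda+\lambda^dc\le\theta B_v\qquad\text{on }[U,\infty)^{d+1}. \tag{7}$$

Increase $U$ so that also $g/g'\ge\alpha$ on $[U,\infty)$, for some $\alpha>1$. Set $\xi=g(U)$. Then, for $\xi\le x<b$ and $y\ge x$,
$$xp(x)\ge\alpha f(x),\qquad f(y)\le (y/x)^{-\alpha}f(x). \tag{8}$$

### Cheapest continuations exist and are orbits

By (8), a geometric continuation has finite cost. Take a minimizing sequence of continuations with terms at least $\xi$, truncated at $b$ if $b<\infty$. As in Section 3, each coordinate is bounded, and a subsequential limit is complete and cheapest.

No term of a cheapest continuation reaches $b$, by the argument of the lemma. No term equals $\xi$ either, because the partial derivative of the cost there would be at most $m(f(\xi)-\xi p(\xi))<0$. Thus every cheapest continuation is an orbit in $(\xi,b)$.

### Cheapest continuations are slow

Let $X_k=\max_{j\le k}x_j$. We claim that
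$$X_{k+1}\le KX_k \tag{9}$$
for a constant $K\ge1$. If $b<\infty$, take $K=b/\xi$.

For $b=\infty$ we compare with a geometric plan, as in [6, Lemma 2]. Put $S=\sum_{i=0}^{d-1}f(x_{k-i})$, so that $S\ge f(X_k)$. The cost of the excursions after $k$ is at least $x_{k+1}S$. If we replace $x_{k+j}$ by $2^jX_k$ for all $j\ge1$, then by (8) that cost becomes at most
$$mX_kS\sum_{j\ge1}2^{\,j-\alpha(j-d)}.$$
The series converges, which proves (9).

At any index with $x_k=X_k$, (2) and (9) give $f(x_{k-1})\le mK^dx_kp(x_k)$. By (5), this implies
$$u_k-u_{k-1}\le(1-\mu+o(1))u_k .$$
So the running maximum of $u_k$ grows by a factor of at most $1/\mu+o(1)$ per step. The orbit is therefore slow.

### Uniqueness and smoothness

Let $u,\tilde u$ be slow orbits in $(\xi,b)$, with pasts $a,\tilde a$ written in the $u$-coordinate. Put $h_k=\tilde u_k-u_k$. Subtracting the two equations (6) gives
$$\beta_kh_k=\sum_{i=1}^d\pi_{k,i}h_{k-i}+\sum_{i=1}^d c_{k,i}h_{k+i}\qquad(k\ge1).$$
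The coefficients are averages of the partial derivatives along the segment joining the two orbits. They are positive, $\sum_i\pi_{k,i}=1$, and by (7)
$$1/\lambda+\lambda^d\sum_i c_{k,i}\le\theta\beta_k .$$

Both orbits are slow, so the norm $\|h\|=\sup_{k\ge1}\lambda^{-k}|h_k|$ is finite. Divide by $\beta_k$ and separate the terms that belong to the past. The system becomes
$$h=Qh+L(\tilde a-a),$$
with $\|Q\|\le\theta$ and $\|L\|$ bounded independently of the orbits. Therefore
$$h=\sum_{n\ge0}Q^nL(\tilde a-a). \tag{10}$$

This shows that the slow orbit with a given past is unique and depends Lipschitz-continuously on that past. Hence the cheapest continuation is unique too.

Each entry of $Q^nL$ is a continuous function of finitely many terms of the two orbits, and hence of $(a,\tilde a)$. The series $\sum_nQ^nL$ converges uniformly. So
$$u_k(\tilde a)-u_k(a)=\Lambda_k(a,\tilde a)\cdot(\tilde a-a)$$
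with $\Lambda_k$ continuous. This proves that $u_k$ is $C^1$.

A shift of a slow orbit is slow, so $R\mathcal S\subset\mathcal S$. Every minimizer tends to $b$, so its late tails are cheapest continuations of pasts in $(\xi,b)^d$. They therefore lie on $\mathcal S$. ∎

**Remark.** It was suggested in [1] that the exponential separatrix might be analytic. Near infinity it is. In that case (2) reads $x_k=x_{k-1}+\log x_{k+1}$. For complex $x_0$ with $\operatorname{Re}x_0>8$, the right side defines a self-map of the sequences with $\operatorname{Re}x_k\ge8$ and $\sup_k 2^{-k}|x_k|<\infty$. It contracts this norm by the factor $\frac12+\frac28<1$. Its fixed point is thus holomorphic in $x_0$, and for large real $x_0$ it is the slow orbit.

## 5. Proof of Theorem 3

**Part (ii).** A cheapest continuation is strictly increasing from $x_0$ on. Indeed, if $x_{k+1}\le x_k$, deleting $x_{k+1}$ lowers the cost. In particular $T(x)>x$.

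By (9), $x_k<x_{k+1}\le Kx_k$, so $\log D=\log g(u_k)+O(1)$. Equations (5) and (6) now give
$$u_{k-1}=(\mu+o(1))u_k. \tag{11}$$

**Comparison of orbits.** Let $Z(u,v)$ be the term that (2) produces after $g(u),g(v)$. For $v,w\ge U$,
$$Z(u,v)\ge g(w)\iff u\le B(v,w),$$
and likewise with strict inequalities.

By (7), $B_v+\lambda B_w>1/\lambda$. Hence $B(v+h,w+\lambda h)>B(v,w)+h/\lambda$ for $h>0$. Thus, for $v,w\ge U$ and $h>0$,
$$Z(u,v)\ge g(w),\quad \tilde u\le u+h/\lambda\quad\Longrightarrow\quad Z(\tilde u,v+h)>g(w+\lambda h). \tag{12}$$

Take two orbits with the same $x_0$ and with $\xi<x_1<\tilde x_1<b$. Put $h_k=\tilde u_k-u_k$, so that $h_0=0<h_1$. Induction with (12) shows that
$$h_{k+1}>\lambda h_k \tag{13}$$
as long as both orbits remain in $(\xi,b)$. It also gives two facts about the first exit:

- While the lower orbit remains in $(\xi,b)$, the upper one can exit only through $b$.
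- The lower orbit cannot exit through $b$ before the upper one does. To see this, let $w\to\infty$ in (12).

**Part (i).** Take the slow orbit as the upper one. Then $h_k\le\tilde u_k=o(\lambda^k)$, so (13) cannot hold forever. The lower orbit must leave $(\xi,b)$, and it cannot do so through $b$.

**Part (iii).** Take the slow orbit as the lower one. By (13), $\tilde u_k=u_k+h_k$ is increasing and is at least $\lambda^{k-1}h_1$, for as long as it is defined.

Suppose $b<\infty$ and the upper orbit stays below $b$ forever. Its consecutive ratios $\tilde x_{k+1}/\tilde x_k$ are bounded, so (11) holds for it. This contradicts $\tilde u_k\ge\lambda^{k-1}h_1$, since $\lambda>1/\mu$.

Now let $b=\infty$. The upper orbit is increasing and is not slow. By (i) and (ii), it lies strictly above $\mathcal S$ at every time.

Let $\lambda'$ be any admissible value, that is, $1<\lambda'<1/\gamma$. Inequality (7) holds for $\lambda'$ beyond some $U'$. Restart the comparison at a time when $\tilde u_k>U'$, using the slow orbit from that point. Then $h_{k+1}>\lambda'h_k$ and $u_k=o(h_k)$. Since $\lambda'$ was arbitrary,
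$$\liminf \tilde u_{k+1}/\tilde u_k\ge1/\gamma .$$
This settles the case $\gamma=0$.

If $\gamma>0$, then $\log D=\log g(\tilde u_{k+1})+O(1)$. So (5) and (6) give
$$(\gamma+o(1))\tilde u_{k+1}=(1+\gamma+o(1))\tilde u_k-\tilde u_{k-1}.$$
Thus $q=\limsup\tilde u_{k+1}/\tilde u_k$ is finite and satisfies $\gamma q\le1+\gamma-1/q$. Equivalently, $(\gamma q-1)(q-1)\le0$, so $q\le1/\gamma$.

**Monotonicity of the cost.** Let $b=\infty$ and $x_1\ge T(x_0)$. Each $x_k$ is a $C^1$ function of $x_1$, and is increasing in $x_1$ by (13). Put
$$E_N=\sum_{k=1}^Nx_kG_k+x_{N+1}f(x_N).$$
By (2), the partial derivatives of $E_N$ in $x_1,\dots,x_N$ vanish along orbits. Therefore
$$\frac{dE_N}{dx_1}=f(x_N)\frac{dx_{N+1}}{dx_1}\ge0 .$$
Each $E_N$ lies between two consecutive partial sums of $C$, so $E_N\to C$. Hence $C$ is nondecreasing in $x_1$. ∎

## 6. Proof of Theorem 4

Here $R(x,y)=(y,z)$, with
$$z=\frac{f(x)+\sigma f(y)}{p(y)}-\sigma y .$$
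This map is injective. For fixed $y$ we have $p(y)\,|dz|=p(x)\,|dx|$. By Fubini's theorem, $R$ preserves the measure $\nu=p(x)\,dx\,dy$.

For $\ell\in(0,b)$ let $W_\ell=\{(x,y)\in\mathcal E:x<\ell\le y\}$. An increasing orbit crosses $\ell$ only once. Since $R$ is injective, the sets $R^kW_\ell$, $k\ge0$, are disjoint. So for every Borel set $A$,
$$\int_{W_\ell}\sum_{k\ge0}\mathbf 1_A\circ R^k\,d\nu=\sum_{k\ge0}\nu(A\cap R^kW_\ell)\le\nu(A).$$
The sets $W_\ell$ with $\ell$ rational cover $\mathcal E$. Hence, **if $\nu(A)<\infty$, almost every orbit in $\mathcal E$ visits $A$ only finitely often.**

If $b<\infty$, take $A=(0,b)^2$. It has finite measure and no orbit in $\mathcal E$ leaves it. So $\mathcal E$ is null.

Let $b=\infty$. A minimizer exists for each past $x>0$. Indeed, keeping only the strict records above $x$ does not increase the cost, and the compactness argument of Section 3 then applies.

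Let $V(s)$ be the infimum of the cost when $f(x_0)=s$. It is nonnegative, and it is finite because a geometric plan has finite cost when the mean is finite. The cost of each sequence is affine in $s$, with slope $x_1$. So $V$ is concave, and $T(x)$ is a supergradient of $V$ at $s=f(x)$. Therefore $T$ is monotone and
$$\int_0^\infty T(x)p(x)\,dx=\int_0^1V'(s)\,ds\le V(1)<\infty .$$

For each integer $n\ge1$, the set $\{(x,y):0<y\le nT(x)\}$ thus has finite $\nu$-measure. Almost every orbit in $\mathcal E$ visits each of these sets only finitely often. This says exactly that $x_{k+1}/T(x_k)\to\infty$. ∎
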